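# Exact multiplicity, uniqueness of ground states and stability for the defocusing NLS equation with a nonlinear point interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Schrödinger equation on the line with a defocusing power $p>2$ and a focusing point nonlinearity of power $q>2$. We complete the count of normalized solutions for all $p,q$ and all masses. A new critical line, $p+q=6$, separates uniqueness from non-uniqueness. We prove that ground states are always unique, and that in the cases previously left open their mass threshold is strictly larger than the threshold for solutions. This answers questions of Barbera, Boni, Dovetta and Tentarelli. We also decide the orbital stability of every standing wave, including the degenerate wave of minimal mass and the wave of zero frequency.

## 1. Introduction

Let $p,q>2$. We consider

$$-u''+\lambda u+|u|^{p-2}u=|u(0)|^{q-2}u(0)\,\delta_0,\qquad u\in H^1=H^1(\mathbb R;\mathbb C),\quad\lambda\in\mathbb R, \tag{1}$$

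and the evolution equation

$$iu_t=E'(u):=-u_{xx}+|u|^{p-2}u-|u(t,0)|^{q-2}u(t,0)\,\delta_0. \tag{2}$$

The mass and energy are

$$M(u)=\|u\|_2^2,\qquad E(u)=\tfrac12\|u'\|_2^2+\tfrac1p\|u\|_p^p-\tfrac1q|u(0)|^q .$$

Let $\mathcal N(\mu)$ be the number of solutions of (1) with mass $\mu>0$, counted up to a constant phase, with $\lambda$ free. A *ground state* is a minimizer for $\mathcal E(\mu)=\inf\{E(u):M(u)=\mu\}$.

### Previous results

The best results known to me are those of Barbera, Boni, Dovetta and Tentarelli [1]. They determine $\mathcal N$ outside the two regions

$$\mathsf C=\{p>6,\ 4<q<\tfrac p2+1\},\qquad \mathsf F=\{2<p<6,\ \tfrac p2+1<q<4\},$$

and find $\mathcal N\le1$ there. In $\mathsf C\cup\mathsf F$ they prove the following.

* Solutions exist exactly when $\mu\ge\mu_{p,q}$, for some $\mu_{p,q}>0$ [1, Theorem 1.2].
* Uniqueness fails for some masses in $\mathsf C$, and in $\mathsf F$ when $p=4$ [1, Theorem 1.3 and its proof]. No upper bound for $\mathcal N$ is given.
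* Ground states exist exactly when $\mu\ge\widetilde\mu_{p,q}$, for some $\widetilde\mu_{p,q}\ge\mu_{p,q}$ [1, Theorem 1.6].

They explicitly leave open whether these ground states are unique, whether $\widetilde\mu_{p,q}=\mu_{p,q}$, and the value of $\mathcal E$ when $q=\frac p2+1$ and $p\ge6$. They do not study stability.

Related work treats defocusing equations with *linear* point interactions [5, 8, 10]. For two competing bulk powers, stability is studied at positive frequency in [11] and at zero frequency in [6, 7]. These works do not concern (2).

### New results

Set

$$b=\frac2{p-2},\qquad \kappa=p+2-2q,\qquad z(a)=\frac8p\,a^{\kappa},\qquad \Lambda(a)=\frac{a^{2q-4}}4\bigl(1-z(a)\bigr).$$

For $\kappa\neq0$ let $a_0=(p/8)^{1/\kappa}$. The set $\mathcal A=\{a>0:\Lambda(a)>0\}$ is $(0,a_0)$ if $\kappa>0$ and $(a_0,\infty)$ if $\kappa<0$. If $\kappa=0$, it is $(0,\infty)$ for $p>8$ and empty for $p\le8$.

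As recalled in Section 2, the nonzero solutions of (1) are, up to phase, positive functions $\phi_a$ with $\phi_a(0)=a$ and $\lambda=\Lambda(a)$. There is one for each $a\in\mathcal A$. If $\kappa\ne0$ and $p<6$, there is also the zero-frequency solution $\phi_{a_0}$, whose mass is

$$\mu_0=\frac{8\,a_0^{4-q}}{6-p}.$$

Put $\mu_0=\infty$ if $p\geq 6$. Write $\mathcal M(a)=M(\phi_a)$ and

$$H(z)=b\int_0^1\frac{w^{b-1}\,dw}{\sqrt{1-z(1-w)}}.$$

**Theorem 1 (exact multiplicity).** *Let $(p,q)\in\mathsf C\cup\mathsf F$.*

*(i) If $p+q\le6$, then $\mathcal M'>0$ on $\mathcal A$ and $\mu_{p,q}=\mu_0$. Moreover $\mathcal N(\mu)=1$ for all $\mu\ge\mu_0$.*

*(ii) If $p+q>6$, then $\mathcal M$ has exactly one critical point $a_*\in\mathcal A$, a nondegenerate minimum. The number $z(a_*)$ is the unique root in $(0,1)$ of $zH'(z)/H(z)=(q-4)/\kappa$. Moreover $\mu_{p,q}=\mathcal M(a_*)<\mu_0$, and*

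$$\mathcal N(\mu)=\begin{cases}0,&\mu<\mu_{p,q},\\ 1,&\mu=\mu_{p,q}\ \text{ or }\ \mu>\mu_0,\\ 2,&\mu_{p,q}<\mu\le\mu_0.\end{cases}$$

**Theorem 2 (ground states).**

*(i) Let $(p,q)\in\mathsf C\cup\mathsf F$. There is a unique $\tilde a\in\mathcal A$ such that $z=z(\tilde a)$ solves*

$$(1-z)H(z)=\frac{4\kappa}{q(p-6)},$$

*and $\widetilde\mu_{p,q}=\mathcal M(\tilde a)>\mu_{p,q}$. For every $\mu\ge\widetilde\mu_{p,q}$ the ground state is unique up to phase. It is the solution of mass $\mu$ with the largest amplitude.*

*(ii) Let $q=\frac p2+1$ and $\mu>0$. Then $\mathcal E(\mu)=0$ if $p\le8$, and $\mathcal E(\mu)=-\infty$ if $p>8$.*

Together with [1], this determines $\mathcal N$ and gives uniqueness of ground states for all $p,q>2$.

Call $\phi_a$ *stable* if for every $\varepsilon>0$ all data sufficiently close to $\phi_a$ in $H^1$ give global solutions of (2) with $\sup_t\inf_\theta\|u(t)-e^{i\theta}\phi_a\|_{H^1}<\varepsilon$. Otherwise call it *unstable*.

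**Theorem 3 (stability).** *Let $p,q>2$. For $a\in\mathcal A$, the solution $\phi_a$ is stable if and only if $\mathcal M'(a)>0$. The solution $\phi_{a_0}$, when it exists, is stable if and only if $q<\frac p2+1$. Explicitly, all nonzero standing waves are classified as follows.*

| Exponents | Stable | Unstable |
|---|---|---|
| $q\le4$ and $q<\frac p2+1$ | all | none |
| $q\ge4$ and $q\ge\frac p2+1$ | none | all |
| $\mathsf C\cup\mathsf F$ with $p+q>6$ | $a>a_*$ | $a\le a_*$ |
| $\mathsf F$ with $p+q\le6$ | $a>a_0$ | $a=a_0$ |

In the last row, $\phi_{a_0}$ is unstable although every other standing wave is stable. Its instability therefore cannot be read from the slope of the mass curve. Also, throughout $\mathsf C\cup\mathsf F$, each mass in $(\mu_{p,q},\widetilde\mu_{p,q})$ carries a stable standing wave but no ground state.

**Method.** The mass is log-convex as a function of $\log a$, which gives Theorem 1. Completing a square, in the classical manner of Bogomolny, reduces the variational problem to one variable. The stability proof uses compactness in the spirit of [3]. Instability at positive frequency follows the Lyapunov functional scheme of [9]; see [4, 12] for degenerate cases in other settings. At zero frequency we use a virial inequality with a weight adapted to the algebraic tail of $\phi_{a_0}$.

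Throughout, $f(\zeta)=|\zeta|^{p-2}\zeta$ and $\langle u,v\rangle=\operatorname{Re}\int u\bar v$, extended to $H^{-1}\times H^1$.

## 2. The mass curve and the proof of Theorem 1

For $\lambda\ge0$ let

$$k_\lambda(s)=\sqrt{\lambda+\tfrac2ps^{p-2}},\qquad \Gamma_\lambda(\zeta)=k_\lambda(|\zeta|)\zeta,\qquad B_\lambda u=u'+\operatorname{sgn}(x)\,\Gamma_\lambda(u).$$

The map $\Gamma_\lambda$ is locally Lipschitz on $\mathbb C$, locally uniformly in $\lambda$. For $a>0$, the unique solution of $B_\lambda U=0$, $U(0)=a$, is

$$U_{\lambda,a}(x)=\begin{cases}(p\lambda/2)^{b/2}\,\bigl[\sinh\bigl(\sqrt\lambda\,|x|/b+\xi\bigr)\bigr]^{-b},&\lambda>0,\\[2pt] a\,\bigl(1+k_0(a)|x|/b\bigr)^{-b},&\lambda=0.\end{cases} \tag{3}$$

Here $\xi>0$ is fixed by $U(0)=a$ and depends smoothly on $(\lambda,a)$. The function $U=U_{\lambda,a}$ lies in $H^1$ exactly when $\lambda>0$ or $p<6$. It satisfies

$$-U''+\lambda U+U^{p-1}=2ak_\lambda(a)\,\delta_0,\qquad m(\lambda,a):=M(U)=2\int_0^a\frac{s\,ds}{k_\lambda(s)}. \tag{4}$$

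We recall the classification from [1], in terms of the amplitude. Let $u\neq0$ solve (1). On each half-line, $|u'|^2-\lambda|u|^2-\frac2p|u|^p$ and $\operatorname{Im}(\bar uu')$ are constant, hence zero. By ODE uniqueness $u$ has no zeros. Its phase is therefore constant, and we may take $u>0$. Decay at infinity forces $\lambda\ge0$ and $B_\lambda u=0$, so $u=U_{\lambda,a}$.

By (4), $U_{\lambda,a}$ solves the differential equation in (1) exactly when $2k_\lambda(a)=a^{q-2}$, that is, when $\lambda=\Lambda(a)$. This gives the list in the introduction, with $\phi_a=U_{\Lambda(a),a}$.

The substitution $s=aw^{b/2}$ in (4) yields

$$\mathcal M(a)=2a^{4-q}H(z(a)). \tag{5}$$

Here $H(1)=b/(b-\frac12)=4/(6-p)$ if $p<6$, and $H(1)=\infty$ otherwise.

**Lemma 4.** *The function $L=zH'/H$ satisfies $L'>0$ on $(0,1)$ and $L(0)=0$. Its limit at $1$ is $\frac{p-2}{10-3p}$ if $p<\frac{10}3$, and $+\infty$ otherwise. The function $(1-z)H(z)$ has negative derivative on $(0,1)$ and decreases from $1$ to $0$.*

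*Proof.* Expanding the square root and evaluating beta integrals gives

$$H(z)=\sum_{n\ge0}c_nz^n,\qquad c_0=1,\qquad \frac{c_{n+1}}{c_n}=\frac{n+1/2}{n+b+1}\in(0,1).$$

Thus $L(z)$ and $zL'(z)$ are the mean and variance of $n$ under the probability weights $c_nz^n/H(z)$. In particular $L'>0$.

By monotone convergence, $H'(1^-)=\frac b2\int_0^1w^{b-5/2}(1-w)\,dw$. There are three cases.

* If $b>\frac32$, that is $p<\frac{10}3$, then $L(1^-)=\frac1{2b-3}=\frac{p-2}{10-3p}$.
* If $\frac12<b\le\frac32$, then $H(1)<\infty=H'(1^-)$, so $L(1^-)=\infty$.
* If $b\le\frac12$, then $\log H$ is unbounded, so $L$ is unbounded.

Finally, $(1-z)H=1-\sum_{n\ge1}(c_{n-1}-c_n)z^n$ and $H(z)\le(1-z)^{-1/2}$. These give the last assertion. ∎

**Proof of Theorem 1.** By (5), on $\mathcal A$ we have

$$\sigma(a):=\frac{a\mathcal M'(a)}{\mathcal M(a)}=4-q+\kappa L(z(a)),\qquad a\sigma'(a)=\kappa^2zL'(z). \tag{6}$$

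Hence $\sigma'>0$ whenever $\kappa\ne0$.

In $\mathsf C$, the function $\sigma$ increases from $4-q<0$ to $+\infty$ on $(0,a_0)$, and $\mathcal M\to\infty$ at both ends. This proves (ii) in $\mathsf C$, where always $p+q>6$.

In $\mathsf F$, we have $\sigma\to4-q>0$ and $\mathcal M\to\infty$ as $a\to\infty$. Also $\mathcal M(a)\to\mathcal M(a_0)=\mu_0$ as $a\downarrow a_0$. If $p\ge\frac{10}3$, then $\sigma(a_0^+)=-\infty$ and $p+q>\frac{3p}2+1\ge6$. If $p<\frac{10}3$, then

$$\sigma(a_0^+)=4-q+\frac{(p+2-2q)(p-2)}{10-3p}=\frac{(6-p)(6-p-q)}{10-3p}.$$

So $\sigma>0$ on $\mathcal A$ if $p+q\le6$, and $\sigma$ has exactly one zero, which is simple, if $p+q>6$. Counting the preimages of $\mu$ in $[a_0,\infty)$ finishes the proof. ∎

Formula (6) also gives $\mathcal M'>0$ on $\mathcal A$ in the first row of the table and $\mathcal M'<0$ in the second. The only exponents missing from the table have $\kappa=0$ and $q<4$, and these admit no nonzero solutions. Thus the table follows from the first two assertions of Theorem 3.

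## 3. Reduction to one variable and the proof of Theorem 2

For $\lambda\geq 0$ define

$$W(\lambda,a)=2\int_0^a s\,k_\lambda(s)\,ds-\frac{a^q}q .$$

For $u\in H^1$, the function $x\mapsto\int_0^{|u(x)|}sk_\lambda(s)\,ds$ has derivative $k_\lambda(|u|)\operatorname{Re}(\bar uu')$ and vanishes at infinity. Expanding $|B_\lambda u|^2$ therefore gives

$$E(u)+\frac\lambda2M(u)=W(\lambda,|u(0)|)+\frac12\|B_\lambda u\|_2^2. \tag{7}$$

We have $\partial_\lambda W=m/2$ for $\lambda>0$, and

$$\partial_aW(\lambda,a)=2ak_\lambda(a)-a^{q-1},\qquad \partial_aW(0,a)=a^{q-1}\bigl(\sqrt{z(a)}-1\bigr). \tag{8}$$

Fix $\mu>0$. The function $\lambda\mapsto m(\lambda,a)$ decreases strictly from $m(0,a)\in(0,\infty]$ to $0$. If $m(0,a)>\mu$, let $\ell(a)>0$ be the solution of $m(\ell(a),a)=\mu$. Otherwise put $\ell(a)=0$. Define

$$e(a)=W(\ell(a),a)-\frac{\mu}{2}\ell(a)=\max_{\lambda\ge0}\Bigl[W(\lambda,a)-\frac{\mu\lambda}2\Bigr].$$

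By (7),

$$E(u)=e(a)+\tfrac12\|B_{\ell(a)}u\|_2^2\qquad\text{if } M(u)=\mu,\ |u(0)|=a>0. \tag{9}$$

When $\ell(a)>0$, the function $v_a:=U_{\ell(a),a}$ has mass $\mu$ and energy $e(a)$.

**Lemma 5.** *The function $e$ is $C^1$ on $(0,\infty)$, and*

$$e'(a)=2ak_{\ell(a)}(a)-a^{q-1}=\frac{4a\,(\ell(a)-\Lambda(a))}{2k_{\ell(a)}(a)+a^{q-2}}. \tag{10}$$

*It satisfies $e'>0$ where $\Lambda<0$, and $e'$ has the sign of $\mathcal M-\mu$ on $\mathcal A$. If $\hat a\in\mathcal A$ and $\mathcal M(\hat a)=\mu$, then $v_{\hat a}=\phi_{\hat a}$. Near such a point, $\ell$ is smooth and positive, and $|e'|\asymp|\mathcal M-\mu|$.*

*Proof.* For $\lambda>0$, the conditions $\ell(a)\gtrless\lambda$ are equivalent to $m(\lambda,a)\gtrless\mu$. These are open conditions on $a$, so $\ell$ is continuous. By the maximum formula, $e(a')-e(a)$ lies between the values of $W(\lambda,a')-W(\lambda,a)$ at $\lambda=\ell(a)$ and at $\lambda=\ell(a')$. With (8), this gives (10).

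Let $a\in\mathcal A$. If $\ell(a)=0$, then both $e'(a)$ and $\mathcal M(a)-\mu$ are negative. If $\ell(a)>0$, then $\mathcal M(a)-\mu=m(\Lambda(a),a)-m(\ell(a),a)$. Since $m$ is smooth and $\partial_\lambda m<0$ for $\lambda>0$, the remaining claims follow from the mean value and implicit function theorems. ∎

**Proof of Theorem 2(i).** Let $a\in\mathcal A$. From $B_{\Lambda(a)}\phi_a=0$, and from (1) tested with $\phi_a$,

$$\|\phi_a'\|_2^2=\Lambda\mathcal M+\tfrac2p\|\phi_a\|_p^p,\qquad \|\phi_a'\|_2^2+\Lambda\mathcal M+\|\phi_a\|_p^p=a^q.$$

By (5), $\Lambda\mathcal M=\frac12a^q(1-z)H(z)$. Hence

$$E(\phi_a)=\frac{(p-6)\,a^q}{4(p+2)}\bigl[(1-z)H(z)-\vartheta\bigr],\qquad\vartheta=\frac{4\kappa}{q(p-6)}.$$

In $\mathsf C\cup\mathsf F$, the numbers $\kappa$, $p-6$ and $q-4$ have the same sign. Thus $\vartheta>0$ and

$$1-\vartheta=\frac{(q-4)(p+2)}{q(p-6)}>0.$$

By Lemma 4, $\tilde a$ exists and is unique. Since $z'(a)=\kappa z/a$, the energy $E(\phi_a)$ has the sign of $\tilde a-a$ and has negative derivative at $\tilde a$.

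Differentiating $E(\phi_a)=W(\Lambda(a),a)-\frac12\Lambda\mathcal M$ gives $\frac{d}{da}E(\phi_a)=-\frac12\Lambda\mathcal M'$. Therefore $\mathcal M'(\tilde a)>0$. So $\tilde a$ lies in the interior of the increasing part of the mass curve, and $\mathcal M(\tilde a)>\mu_{p,q}$.

We now identify the minimizers, using three elementary facts.

* $\mathcal E(\mu)\le0$, as is seen from $\sqrt s\,u(sx)$ with $s\to0$.
* $E(u)>0$ if $M(u)=\mu$ and $u(0)=0$.
* $e(a)\ge-a^q/q$, so $\liminf_{a\to0}e(a)\ge0$.

If $\mu\le\mu_{p,q}$, then $e$ is strictly increasing by Lemma 5 and Theorem 1. Hence $e>0$, and by (9) there is no ground state.

Let $\mu>\mu_{p,q}$. By Theorem 1, $\{a\in\mathcal A:\mathcal M(a)<\mu\}$ is an interval $(a_-,a_+)$ with $a_->0$. Its right endpoint is the largest amplitude of a solution with mass $\mu$. By Lemma 5, $e$ increases strictly on $(0,a_-]$, decreases strictly on $[a_-,a_+]$, and increases strictly afterwards.

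Thus $e>0$ on $(0,a_-]$, and $a_+$ is the unique minimum point of $e$ on $[a_-,\infty)$. By (9),

$$\mathcal E(\mu)=\min\{0,E(\phi_{a_+})\}.$$

This value is attained exactly when $E(\phi_{a_+})\le0$, that is, when $\mu\ge\mathcal M(\tilde a)$. Any minimizer has $|u(0)|=a_+$ and $B_{\Lambda(a_+)}u=0$. By ODE uniqueness, $u=e^{i\theta}\phi_{a_+}$. ∎

**Proof of Theorem 2(ii).** Here $W(0,a)=(\sqrt{8/p}-1)a^q/q$. If $p\le8$, then (7) with $\lambda=0$ gives $E\ge0$, so $\mathcal E(\mu)=0$.

Let $p>8$. Then $m(0,a)=\infty$, whereas $m(\lambda,\infty)$ is finite for $\lambda>0$ and tends to $0$ as $\lambda\to\infty$. Choose $\lambda_1$ with $m(\lambda_1,\infty)\le\mu$. Then $0<\ell(a)\le\lambda_1$ for all $a$, and

$$E(v_a)\le W(\lambda_1,a)\le\sqrt{\lambda_1}\,a^2+W(0,a)\longrightarrow-\infty\qquad(a\to\infty).\qquad∎$$

## 4. The Cauchy problem

A solution of (2) on an interval $I$ is a function in $C(I;H^1)\cap C^1(I;H^{-1})$ satisfying the equation. We include a well-posedness proof by the compactness method of [2, Chapter 3]. For the approximation of point nonlinearities by regular ones, see also [13].

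**Proposition 6.** *Every $u_0\in H^1$ generates a unique maximal solution of (2). It conserves $M$ and $E$. It is global if $|u(t,0)|$ stays bounded.*

*Proof.* Replace $|\zeta|^{q-2}\zeta$ by the Lipschitz function $g_K(\zeta)=\min(|\zeta|,K)^{q-2}\zeta$, and let $E_K$ be the corresponding energy. The two equations agree while $|u(t,0)|\le K$. It therefore suffices to prove uniqueness, global existence and conservation for each truncated equation.

*Uniqueness.* We prove it in the larger class $L^\infty_{\rm loc}H^1\cap W^{1,\infty}_{\rm loc}H^{-1}$. Let $X=L^\infty_tL^2_x\cap L^4_tL^\infty_x$ on $[0,T]$. The one-dimensional Strichartz estimates [2, Section 2.3] state that

$$\Bigl\|\int_0^te^{i(t-s)\partial_x^2}(F_1+F_2)\,ds\Bigr\|_X\lesssim\|F_1\|_{L^1_tL^2_x}+\|F_2\|_{L^{4/3}_tL^1_x}.$$

By mollifying $\delta_0$, this extends to $F_2=\gamma(t)\delta_0$, with last term $\|\gamma\|_{L^{4/3}}$. Solutions in our class are locally in time bounded in $L^\infty$. So the difference $w$ of two solutions with the same datum satisfies $\|w\|_X\lesssim(T+T^{1/2})\|w\|_X$. Hence $w=0$ for small $T$, and we iterate. Negative times are treated in the same way.

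*Existence.* Replace $g_K(u(t,0))\delta_0$ by $\eta_n(x)g_K(u)$, where $\eta_n\ge0$ are standard mollifiers. The nonlinearity is now local, gauge invariant, and Lipschitz on bounded sets uniformly in $x$. The standard theory [2, Chapters 3–4] gives $H^1$ solutions $u_n$ which conserve mass and their energy, and which continue as long as their $H^1$ norm is bounded.

The focusing part of that energy is at most $C_K\|u_n\|_\infty^2\le C_K\|u_n\|_2\|u_n'\|_2$. So the $u_n$ are global and uniformly bounded in $L^\infty H^1\cap W^{1,\infty}H^{-1}$. By interpolation they are equicontinuous in time with values in $L^2\cap L^\infty$. A subsequence converges locally uniformly in $(t,x)$, and weakly in $H^1$ for each $t$, to a solution $u$ of the truncated equation.

Mass is conserved because $\langle u_t,u\rangle=0$. Lower semicontinuity gives $E_K(u(t))\le E_K(u_0)$. Restarting the construction at time $t$ and using uniqueness gives the reverse inequality. Finally, $u$ is continuous in $L^2\cap L^\infty$, so conservation of $E_K$ makes $\|u_x(t)\|_2$ continuous. With weak continuity, this gives $u\in C(\mathbb R;H^1)$. ∎

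**Lemma 7 (virial identity).** *Let $h\in C^1(\mathbb R)$ be real, odd and smooth on $[0,\infty)$, with $h'$ compactly supported. Every solution of (2) satisfies*

$$\frac d{dt}\operatorname{Im}\int h\bar uu_x=V_h(u):=\int\Bigl[2h'|u_x|^2+h''\operatorname{Re}(\bar uu_x)+\frac{p-2}ph'|u|^p\Bigr]dx-h'(0)|u(t,0)|^q.$$

*Proof.* Let $\Phi_\tau$ be the flow of $h$, which fixes $0$. The operators $T_\tau v=(\Phi_\tau')^{1/2}\,v\circ\Phi_\tau$ form a unitary group on $L^2$ and are bounded on $H^1$. So $D_\tau=(T_\tau-T_{-\tau})/2\tau$ is skew-adjoint, and

$$\frac d{dt}\operatorname{Im}\int\bar uD_\tau u=2\langle E'(u),D_\tau u\rangle. \tag{11}$$

For $v\in H^1$ we have $(T_\tau v)'=\Phi_\tau'T_\tau(v')+\frac12(\log\Phi_\tau')'\,T_\tau v$, where $\log\Phi_\tau'=\int_0^\tau h'\circ\Phi_s\,ds$. Hence, as $\tau\to0$,

$$D_\tau v\to hv'+\tfrac12h'v,\qquad (D_\tau v)'-D_\tau(v')\to h'v'+\tfrac12h''v\qquad\text{in }L^2,$$

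and $(D_\tau v)(0)\to\frac12h'(0)v(0)$. All three quantities are bounded by $C\|v\|_{H^1}$ for $0<\tau\le1$. Moreover,

$$\langle v',D_\tau(v')\rangle=0,\qquad \langle f(v),hv'+\tfrac12h'v\rangle=\Bigl(\frac12-\frac1p\Bigr)\int h'|v|^p.$$

Integrate (11) in time and let $\tau\to0$ by dominated convergence. ∎

## 5. Proof of Theorem 3: the stable waves

From now on $\phi=\phi_{\hat a}$ is a fixed solution and $\hat\lambda=\Lambda(\hat a)$. The objects $e,\ell,v_a$ refer to $\mu=M(\phi)$. Then $\ell(\hat a)=\hat\lambda$ and $e(\hat a)=E(\phi)$.

If $\hat a\in\mathcal A$ and $\mathcal M'(\hat a)>0$, then $e$ has a strict local minimum at $\hat a$ by Lemma 5. The same holds if $\hat a=a_0$ and $\kappa>0$, since (8) then gives

$$e(a)\ge W(0,a)>W(0,a_0)=e(a_0)\qquad(a\ne a_0).$$

We show that $\phi$ is stable in both cases.

Let $u_n$ be solutions whose data tend to $\phi$ in $H^1$. Fix a small $r>0$ and let $a=\hat a\pm r$. If $|u_n(t,0)|=a$ at some time, then (7) gives

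$$E(u_n)+\tfrac12\ell(a)\bigl(M(u_n)-\mu\bigr)\ge e(a)>E(\phi).$$

The left side is independent of time and tends to $E(\phi)$, so this is impossible for large $n$. By continuity and Proposition 6, $u_n$ is global for large $n$, and $|u_n(t,0)|\to\hat a$ uniformly in $t$.

Take arbitrary times $t_n$ and set $w_n=e^{-i\theta_n}u_n(t_n)$, with $\theta_n$ chosen so that $w_n(0)>0$. By the conservation laws, $(w_n)$ is bounded in $H^1$. By (7), $B_{\hat\lambda}w_n\to0$ in $L^2$. Every weak limit point $w$ thus satisfies $B_{\hat\lambda}w=0$ and $w(0)=\hat a$, so $w=\phi$.

Convergence of the masses gives $w_n\to\phi$ in $L^2$, hence in $L^p$. Convergence of the energies then gives $w_n\to\phi$ in $H^1$. This proves stability.

## 6. Proof of Theorem 3: instability at positive frequency

Let $\hat a\in\mathcal A$ with $\mathcal M'(\hat a)\le0$. Put $j=1$ if $\mathcal M'(\hat a)<0$, and $j=2$ otherwise. In the second case $\hat a=a_*$ and $\mathcal M''(\hat a)>0$. By Lemma 5, for small $\varepsilon=\hat a-a>0$,

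$$0<e'(a)\asymp\varepsilon^j,\qquad 0<e(\hat a)-e(a)\asymp\varepsilon^{j+1}. \tag{12}$$

By (3), the map $a\mapsto v_a$ is $C^1$ into $H^1$ near $\hat a$, and $\psi=\partial_av_a|_{a=\hat a}$ satisfies $|\psi|\lesssim(1+|x|)\phi$. Differentiating $v_a(0)=a$, $M(v_a)=\mu$ and (4) gives

$$\psi(0)=1,\qquad\int\phi\psi=0,\qquad-\psi''+\hat\lambda\psi+(p-1)\phi^{p-2}\psi=-\ell'(\hat a)\phi\quad\text{on }\mathbb R\setminus\{0\}. \tag{13}$$

Suppose that $\phi$ is stable, and let $\delta>0$ be small. For $a_1<\hat a$ close to $\hat a$, the solution $u$ with datum $v_{a_1}$ is global and stays within $\delta$ of the orbit of $\phi$.

By (9), $a(t)=|u(t,0)|$ satisfies $e(a(t))\le e(a_1)$. Continuity and (12) force $a(t)\le a_1$. Hence $\varepsilon=\hat a-a(t)$ lies in $[\hat a-a_1,\delta]$ for all $t$. The constants below do not depend on $t$, $a_1$ or $\delta$.

**Step 1: the solution stays close to the curve $v_a$.** Fix $t$ and write $a=a(t)$, $\ell=\ell(a)$ and $u=e^{i\theta}(v_a+w)$, with $w(0)=0$. Let

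$$r=B_\ell(v_a+w)=w'+\operatorname{sgn}(x)\bigl[\Gamma_\ell(v_a+w)-\Gamma_\ell(v_a)\bigr].$$

By (9) and (12), $\|r\|_2^2=2(e(a_1)-e(a))\lesssim\varepsilon^{j+1}$.

The map $\Gamma_\ell(\zeta)-\sqrt\ell\,\zeta$ is the gradient of a convex radial function on $\mathbb R^2$, so it is monotone. Also $\langle w',\operatorname{sgn}(x)w\rangle=-|w(0)|^2=0$. Pairing $r$ with $\operatorname{sgn}(x)w$ therefore gives $\sqrt\ell\,\|w\|_2\le\|r\|_2$. The formula for $r$ and the local Lipschitz bound for $\Gamma_\ell$ then control $w'$. Thus

$$\|w\|_{H^1}\lesssim\varepsilon^{(j+1)/2},\qquad\|v_a+w-\phi\|_{H^1}\lesssim\varepsilon. \tag{14}$$

**Step 2: a bounded functional.** Let $(\cdot,\cdot)$ be the complex-bilinear pairing extending $\int uv$. Set

$$\alpha=(u,\psi),\qquad\beta=(u,\phi),\qquad A(t)=-\operatorname{Im}(\alpha\bar\beta).$$

By mass conservation, $A$ is bounded. By (2), with $Z=E'(u)+\ell u$,

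$$A'(t)=\operatorname{Re}\bigl[(Z,\psi)\bar\beta-(Z,\phi)\bar\alpha\bigr],$$

because the two terms containing $\ell$ cancel. The right side is invariant under phase rotation of $u$, so we evaluate it at $v_a+w$.

By (13) and (14), $\alpha=O(\varepsilon)$ and $\beta=\mu+O(\varepsilon)$. By (4) and (10),

$$Z=e'(a)\delta_0+S,\qquad S=-w''+\ell w+f(v_a+w)-f(v_a),\qquad\|S\|_{H^{-1}}\lesssim\|w\|_{H^1}.$$

Consequently

$$A'(t)=\bigl(\mu+O(\varepsilon)\bigr)e'(a)+\mu\operatorname{Re}(S,\psi)+O(\varepsilon\|w\|_{H^1}). \tag{15}$$

**Step 3: $\operatorname{Re}(S,\psi)=O(\varepsilon\|w\|_2)$.** Let $\nu=\min(1,p-2)$. For $y>0$ and $\zeta\in\mathbb C$ in a bounded set, the real differential of $f$ satisfies

$$|Df(\zeta)-Df(y)|\lesssim y^{\nu-1}|\zeta-y|.$$

For $p\ge3$ this is local Lipschitz continuity. For $p<3$, use $|D^2f(\zeta)|\lesssim|\zeta|^{p-3}$ when $|\zeta-y|\le y/2$, and $|Df(\zeta)|+|Df(y)|\lesssim|\zeta-y|^{p-2}$ otherwise.

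The function $|\psi|\phi^{\nu-1}\lesssim(1+|x|)\phi^\nu$ is bounded, since $\phi$ decays exponentially. Hence

$$\int|\psi|\,\bigl|f(v_a+w)-f(v_a)-Df(\phi)w\bigr|\lesssim\bigl(\|v_a-\phi\|_2+\|w\|_2\bigr)\|w\|_2\lesssim\varepsilon\|w\|_2.$$

Write $w_1=\operatorname{Re}w$, so that $\operatorname{Re}(Df(\phi)w)=(p-1)\phi^{p-2}w_1$. Using $\ell=\hat\lambda+O(\varepsilon)$, equation (13) and $w(0)=0$, we obtain

$$\operatorname{Re}(S,\psi)=-\ell'(\hat a)\int\phi w_1+O(\varepsilon\|w\|_2).$$

Finally, $M(v_a+w)=M(v_a)$ gives $2\int v_aw_1=-\|w\|_2^2$. So $\int\phi w_1=O(\varepsilon\|w\|_2)$, which proves the claim.

**Conclusion.** By (14), (15) and Step 3,

$$A'(t)=\bigl(\mu+O(\varepsilon)\bigr)e'(a)+O\bigl(\varepsilon^{(j+3)/2}\bigr).$$

We have $(j+3)/2>j$ for $j=1,2$. So for small $\delta$, (12) gives $A'(t)\gtrsim\varepsilon^j\ge(\hat a-a_1)^j$ for all $t$. This contradicts the boundedness of $A$. Hence $\phi$ is unstable.

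## 7. Proof of Theorem 3: instability at zero frequency

It remains to treat $\phi=\phi_{a_0}$ with $p<6$ and $\kappa<0$. Put $x_0=b/k_0(a_0)$ and $y=|x|+x_0$. From (3), $p/2=1+1/b$ and $2k_0(a_0)=a_0^{q-2}$, we get

$$\phi=a_0(y/x_0)^{-b},\qquad\phi^{p-2}=\frac{b(b+1)}{y^2},\qquad a_0^{q-2}=\frac{2b}{x_0}. \tag{16}$$

Fix an integer $N\ge2b+2$. Fix also a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $R>x_0$, let $h_R$ be the odd function with

$$h_R'=g:=(y/x_0)^{2b-1}\chi(y/R)^N.$$

It is bounded and satisfies the hypotheses of Lemma 7.

**Lemma 8.** *There is a constant $C$, independent of $R$ and $u$, such that for all $u\in H^1$,*

$$V_{h_R}(u)\ge\frac{a_0^2}{x_0}\,Q\Bigl(\frac{|u(0)|}{a_0}\Bigr)-\frac C{R^2},\qquad Q(s)=(2b+1)s^2-1-2bs^q.$$

*Proof.* Let $\rho=|u|^2$. The contribution of $x>0$ to the integral in $V_{h_R}$ is

$$I=\int_0^\infty\Bigl[2g|u'|^2+\frac12g'\rho'+\frac g{b+1}\rho^{1+1/b}\Bigr]dx.$$

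From $|u'+bu/y|^2\ge0$ we get $|u'|^2\ge-b\rho'/y-b^2\rho/y^2$. Insert this and integrate by parts, using $g(0)=1$ and $g'(0^+)=(2b-1)/x_0$. This gives

$$I\ge\frac{2b+1}{2x_0}\rho(0)+\int_0^\infty\Bigl[\frac g{b+1}\rho^{1+1/b}-\omega\rho\Bigr]dx,\qquad\omega=\frac{g''}2-2b\Bigl(\frac gy\Bigr)'+\frac{2b^2g}{y^2}.$$

Where $g=0$, also $\omega=0$. Where $g>0$, minimizing over $\rho\ge0$ bounds the last integrand from below by

$$-\frac{b^b}{b+1}\,\omega_+^{\,b+1}g^{-b}. \tag{17}$$

For $y\le R$, direct differentiation gives $\omega=(b+1)g/y^2$. By (16), expression (17) then equals $-g\phi^2/y^2=-a_0^2x_0y^{-3}$. Its integral over this range is at least $-a_0^2/(2x_0)$.

For $R\le y\le2R$, we have $|\omega|\lesssim R^{2b-3}\chi^{N-2}$ and $g\gtrsim R^{2b-1}\chi^N$, with $\chi=\chi(y/R)$. So (17) is at least $-CR^{-3}\chi^{N-2b-2}\ge-CR^{-3}$. Therefore

$$I\ge\frac{(2b+1)\rho(0)-a_0^2}{2x_0}-\frac C{R^2}.$$

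By reflection, the same bound holds for $x<0$. Add the two bounds, subtract $|u(0)|^q$, and use $a_0^q=2ba_0^2/x_0$. ∎

We have $Q(1)=0$ and $Q'(1)=4b+2-2bq=b\kappa<0$. Fix $s_0\in(0,1)$, depending only on $p$ and $q$, such that $Q>0$ on $[s_0,1)$.

**Proposition 9.** *If $u_0\in H^1$ satisfies $E(u_0)<E(\phi)$ and $|u_0(0)|<a_0$, then the solution of (2) is global and*

$$\liminf_{t\to\infty}|u(t,0)|\le s_0a_0.$$

*Proof.* By (7),

$$W(0,|u(t,0)|)\le E(u_0)<E(\phi)=W(0,a_0).$$

By continuity there is $s_1\in(s_0,1)$ with $|u(t,0)|\le s_1a_0$ for all $t$. Hence $u$ is global and bounded in $H^1$.

Suppose that $|u(t,0)|\ge s_0a_0$ for all large $t$. Since $Q$ has a positive minimum on $[s_0,s_1]$, Lemma 8 gives $R$ and $c>0$ such that $V_{h_R}(u(t))\ge c$ for all large $t$. By Lemma 7, $\operatorname{Im}\int h_R\bar uu_x\to\infty$. This is impossible, since $h_R$ is bounded and $u$ is bounded in $H^1$. ∎

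Take $u_0=U_{0,a}$ with $a<a_0$. Since $z>1$ on $(0,a_0)$, formulas (7) and (8) give $E(u_0)=W(0,a)<E(\phi)$. So Proposition 9 applies.

Moreover $U_{0,a}(x)=s\phi(s^{1/b}x)$ with $s=a/a_0$, so these data converge to $\phi$ in $H^1$ as $a\uparrow a_0$. Yet, since $\|\cdot\|_\infty\le\|\cdot\|_{H^1}$, each corresponding solution satisfies

$$\limsup_{t\to\infty}\,\inf_\theta\|u(t)-e^{i\theta}\phi\|_{H^1}\ge(1-s_0)a_0.$$

Thus $\phi_{a_0}$ is unstable, and the proof of Theorem 3 is complete. ∎
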